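\documentclass[preprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Tomographic discord of two qubits under arbitrary local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest mutual information that local measurements extract from two qubits. It is an open question whether generalized measurements ever outperform von Neumann ones in this task. We prove that they do not if one subsystem is maximally mixed, and also on an explicit neighborhood of every full-rank product state. For $X$-states, we give closed-form conditions under which the diagonalizing or the symmetrizing scheme is optimal among all local measurements. For von Neumann measurements, we prove the formula $D^\opt=\min(D^\diag,D^\sym)$ for all exchange-symmetric $X$-states, and for three eighths of all $X$-state diagonals with arbitrary coherences. The first class contains the thermal states of two resonant $LC$-circuits in the two-qubit approximation. Neither problem is settled here in full generality.
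\end{abstract}

\maketitle

\section{Introduction}

Two observers who measure their parts of a quantum system separately recover only some of its correlations. The missing part is the two-sided, or symmetric, quantum discord \cite{Wu,Girolami}. Its evaluation is a nonconvex optimization over two measurements, which is difficult even for qubits.

Fedorov, Kiktenko, Man'ko, and Man'ko \cite{FKMM} treated this quantity in the tomographic picture. From $3\times10^3$ random $X$-states they inferred that the best von Neumann scheme is either the diagonalizing or the symmetrizing one:
\begin{equation}\label{formula}
D^\opt=\min\left(D^\diag,D^\sym\right).
\end{equation}
The equality had been asserted by Girolami, Paternostro, and Adesso \cite{Girolami}, and it is stated again in Ref.~\cite{Albrecht}. We know of no published argument that excludes intermediate measurement angles. One is needed, because the analogous formula for the one-sided discord is false \cite{Chen}, even for symmetric $X$-states \cite{Huang}.

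A second problem, raised by Wu, Poulsen, and M{\o}lmer \cite{Wu} and repeated in Ref.~\cite{FKMM}, is whether positive operator-valued measures (POVMs) reveal more correlations of two qubits than von Neumann measurements do. They can for a qubit and a qutrit \cite{Wu}, and for the one-sided discord of two qubits \cite{Chen}. They cannot for pure and Bell-diagonal states. Nor can they if one party measures orthogonally, by a theorem of Keil \cite{Keil}. That theorem has recently been extended to two signal states in any dimension \cite{Jo,Wang}. These results do not decide the present question, since a POVM on one qubit prepares three or more states of the other.

In this work, we obtain three results:

(i) closed-form conditions on an $X$-state under which Eq.~(\ref{formula}) holds against all local POVMs (Theorem~\ref{T1});

(ii) a proof of Eq.~(\ref{formula}) for two large classes of $X$-states, including the points where the optimal scheme changes (Theorem~\ref{T2});

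(iii) a negative answer to the POVM question for every two-qubit state with a maximally mixed subsystem, and for weakly correlated states with arbitrary subsystems (Theorem~\ref{T3}).

Section~\ref{S2} fixes the notation. Section~\ref{S3} deals with $X$-states, Section~\ref{S4} with general states, and Section~\ref{S5} with coupled circuits. Section~\ref{S6} lists what remains open. The longer calculations are in the Appendices.

\section{Quantum tomography}\label{S2}

\subsection{Mutual information}

Refining a POVM cannot decrease the mutual information. We therefore take elements $\omega_x(1+\bm m_x\cdot\bm\sigma)$ on $A$, where $|\bm m_x|=1$ and the weights $\omega_x$ form a probability distribution with $\sum_x\omega_x\bm m_x=0$. The POVM on $B$ is described in the same way by unit vectors $\bm n_y$. We write $\E$ for the average over these weights, and $J$ for the mutual information of the outcomes. If a subsystem is pure then $J=0$, so we assume that both are mixed.

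Logarithms are natural, and square brackets as in $\Phi[z_1,z_2,z_3]$ denote divided differences. We use the functions
\[
\Phi(z)=(1+z)\ln(1+z),\qquad
f(z)=\frac{\Phi(z)+\Phi(-z)}2=\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)} .
\]

\subsection{The discord}

Let $J^\opt$ be the maximum of $J$ over local von Neumann measurements, and $J^\gen\ge J^\opt$ its supremum over local POVMs. With $I$ the quantum mutual information, the corresponding discords are $D^\opt=I-J^\opt$ and $D^\gen=I-J^\gen$. The discords $D^\diag$ and $D^\sym$ of Ref.~\cite{FKMM} arise when the maximum is restricted to eigenbases of the subsystems and to bases with uniform outcome distributions, respectively.

Keil's theorem \cite{Keil} states that the accessible information of any two qubit states, with any prior probabilities, is attained by a von Neumann measurement. Hence
\begin{equation}\label{keil}
J\le J^\opt\quad\text{if the measurement on $A$ is a von Neumann one.}
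\end{equation}

\section{The tomographic discord for $X$-states}\label{S3}

An $X$-state has diagonal entries $\rho_{ii}$ and coherences $\rho_{14},\rho_{23}\ge0$. Let $z_A$, $z_B$, $z_{AB}$ be the mean values of $\sigma_z\otimes1$, $1\otimes\sigma_z$, $\sigma_z\otimes\sigma_z$, and put
\[
\chi=2(\rho_{14}+\rho_{23}),\qquad \Delta=z_{AB}-z_Az_B .
\]
Then $J=\E[P\ln(P/Q)]$, where
\[
P=1+z_Am_3+z_Bn_3+z_{AB}m_3n_3+\xi,\qquad Q=(1+z_Am_3)(1+z_Bn_3),
\]
\begin{equation}\label{xi}
\xi=\chi m_1n_1+2(\rho_{23}-\rho_{14})m_2n_2,\qquad
|\xi|\le\chi\sqrt{(1-m_3^2)(1-n_3^2)} .
\end{equation}
Both extreme values of $\xi$ are reached with $m_2=n_2=0$.

\subsection{Diagonalizing and symmetrizing tomograms}

Measuring $\sigma_z$ on both qubits is a diagonalizing scheme, with mutual information denoted by $J_z$. Measuring $\sigma_x$ on both is a symmetrizing scheme, with $J_x=f(\chi)$. Thus $J^\opt=\max(J_z,J_x)$ implies Eq.~(\ref{formula}).

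Let $\pi_i$ be the diagonal entries of $\rho_A\otimes\rho_B$. Put $k_i=\rho_{ii}/\pi_i$, and let $L_{ij}=(k_i-k_j)/\ln(k_i/k_j)$ be the logarithmic mean, equal to $k_i$ when $k_i=k_j$.

\begin{theorem}\label{T1}
Let all $\rho_{ii}>0$ and $0<\chi<1$.

(i) We have $J^\gen=J_z$ if
\begin{equation}\label{condZ}
\rho_{14}+\rho_{23}\le|L_{14}-L_{23}|\,
\min\left(\frac{\sqrt{\rho_{11}\rho_{44}}}{L_{14}},\frac{\sqrt{\rho_{22}\rho_{33}}}{L_{23}}\right).
\end{equation}

(ii) Put $L=\chi/\artanh\chi$, $c_0=z_Az_B(2/L-1)$, and $\eta=\chi c_0+(z_{AB}-c_0)/\chi$. We have $J^\gen=J_x$ if
\begin{equation}\label{condX}
|\chi+\eta|\le4\sqrt{\rho_{11}\rho_{44}},\qquad |\chi-\eta|\le4\sqrt{\rho_{22}\rho_{33}} .
\end{equation}
\end{theorem}

\begin{proof}
For any positive numbers $k$ and $k_i$, the matrix
\[
K_{ij}=\ln\frac{k_i}{k}+\frac{k-k_i}{L_{ij}}
=\int_0^\infty\frac{(k-k_i)(k-k_j)\,ds}{(k_i+s)(k_j+s)(k+s)}
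\]
is positive semidefinite. This expresses the operator concavity of the logarithm, on which the variational bounds of Refs.~\cite{BFT,Rippchen,Jo,Wang} also rest.

(i) Let $\nu_1,\dots,\nu_4$ be the numbers $(1\pm m_3)(1\pm n_3)$ in the order of the basis. Then $P=\sum\nu_i\rho_{ii}+\xi$, $Q=\sum\nu_i\pi_i$, and $\nu_1\nu_4=\nu_2\nu_3$. For every $k>0$,
\begin{equation}\label{idZ}
P\ln k-(k-1)Q=\sum_i\nu_i(\rho_{ii}\ln k_i-\rho_{ii}+\pi_i)+\xi\ln k-\sum_i\nu_i\rho_{ii}K_{ii}.
\end{equation}
Moreover, $L_{23}K_{23}-L_{14}K_{14}=(L_{14}-L_{23})(\ln k-\mu)$, where $\mu$ depends only on the state. Positivity of $K$ and Eqs.~(\ref{xi}) and (\ref{condZ}) give
\[
\sum_i\nu_i\rho_{ii}K_{ii}\ge2\sqrt{\nu_1\nu_4}
\left(\sqrt{\rho_{11}\rho_{44}}\,|K_{14}|+\sqrt{\rho_{22}\rho_{33}}\,|K_{23}|\right)
\ge|\xi|\,|\ln k-\mu| .
\]
The last two terms of Eq.~(\ref{idZ}) therefore add up to at most $\mu\xi$. Set $k=P/Q$, as a limit if $P=0$, and average. Since $\E\nu_i=1$ and $\E\xi=0$, we obtain $J\le J_z$.

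(ii) Condition (\ref{condX}) says that
\[
\varrho=1+z_A\,\sigma_z\otimes1+z_B\,1\otimes\sigma_z+z_{AB}\,\sigma_z\otimes\sigma_z
+\chi\,\sigma_x\otimes\sigma_x-\eta\,\sigma_y\otimes\sigma_y\ \ge0 .
\]
Work in an eigenbasis of $1+\chi\,\sigma_x\otimes\sigma_x$, and build $K$ from its eigenvalues $1\pm\chi$. The entrywise product $K\circ\varrho=-\varrho\ln k+k\varrho_1+\varrho_2$ is positive semidefinite. To get $\varrho_1$, one divides the terms of $\varrho$ that commute with $\sigma_x\otimes\sigma_x$ by $1+\chi\,\sigma_x\otimes\sigma_x$, and the other two by $L$. The choice of $\eta$ gives
\[
\varrho_1=1+(z_A\,\sigma_z\otimes1+z_B\,1\otimes\sigma_z)/L+c_0\,\sigma_z\otimes\sigma_z
+\mathrm{const}\cdot\sigma_y\otimes\sigma_y .
\]
The matrix $\varrho_2$ is a fixed combination of the six operators in $\varrho$, in which the identity has coefficient $f(\chi)-1$. The mean value of $K\circ\varrho$ in a product state with $m_2=n_2=0$ yields
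\[
P\ln k\le kQ\left[1+\left(\frac1L-1\right)
\left(\frac{z_Am_3}{1+z_Am_3}+\frac{z_Bn_3}{1+z_Bn_3}\right)\right]+f(\chi)-1+\Lambda ,
\]
where $\Lambda$ is a fixed linear combination of $m_3$, $n_3$, $m_3n_3$, and $\xi$. This inequality is affine in $\xi$ and holds at both ends of the range (\ref{xi}), so it holds for all $\bm m,\bm n$. Set $k=P/Q$ and average. The average of $P$ over $\bm n$ is $1+z_Am_3$, and similarly for $\bm m$. Hence the first term on the right averages to $1$, and $J\le f(\chi)$.
\end{proof}

The two conditions are complementary in two limits. For Bell-diagonal states they read $\chi\le|z_{AB}|$ and $\chi\ge|z_{AB}|$. For arbitrary subsystems, put $r=|\Delta|/\sqrt{(1-z_A^2)(1-z_B^2)}$ and scale $\chi$ and $\Delta$ to zero by a common factor. Then (\ref{condZ}) eventually holds if $\chi<r$, and (\ref{condX}) if $\chi>r$. The closest earlier criterion is $\chi^2\le z_{AB}^2-z_B^2$, which gives $J^\gen=J_z$ through the one-sided discord \cite{Chen}. It fails in this weak limit whenever $z_B\neq0$.

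\subsection{The optimal tomogram}

Theorem~\ref{T1} leaves a gap around the surface $J_z=J_x$. For von Neumann measurements we close it in two classes.

\begin{theorem}\label{T2}
An $X$-state has $J^\opt=\max(J_z,J_x)$, and so obeys Eq.~(\ref{formula}), if (i) $z_Az_B\Delta\le0$, or (ii) $|z_A|=|z_B|$.
\end{theorem}

Neither condition restricts the coherences. At given $z_A,z_B\ne0$, condition (i) selects an interval of $z_{AB}$ of length $(1-|z_A|)(1-|z_B|)$. It therefore holds on $3/8$ of the simplex of diagonals.

\begin{proof}
Mixing the state with $\rho_A\otimes\rho_B$ preserves both classes, so by continuity we assume full rank. We also assume $\chi>0$, since otherwise $J_z=I$.

Write a tomogram as $p_{st}=(1+sa+tb+stc)/4$ with $s,t=\pm1$. Its mutual information $J(a,b,c)$ is strictly convex in $c$ and vanishes at $c=ab$. After a relabeling of outcomes, an optimal tomogram has $c>ab$ and the largest $\xi$ allowed by Eq.~(\ref{xi}). Thus
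\[
a=z_AC_A,\qquad b=z_BC_B,\qquad c=z_{AB}C_AC_B+\chi S_AS_B ,
\]
where $C_A=\cos\theta_A$, $S_A=\sin\theta_A\ge0$, and likewise for $B$. Define
\[
\tau=\partial_cJ>0,\qquad \alpha=c+a\,\partial_aJ/\tau,\qquad \beta=c+b\,\partial_bJ/\tau .
\]
If $S_A=0$, then $\partial J/\partial\theta_A=\pm\tau\chi S_B$, so $S_B=0$ and $J=J_z$. The same holds with $A$ and $B$ exchanged. If $a=b=0$, then $J=f(c)$. In that case either $C_AC_B=0$ and $c\le\chi$, or $z_A=z_B=0$ and $c\le\max(\chi,|z_{AB}|)$. Both give $J\le\max(J_z,J_x)$.

It remains to consider an optimum with $S_A,S_B>0$ and $(a,b)\ne(0,0)$. Since $C_A\,\partial J/\partial\theta_A=\tau(\chi S_B-\alpha S_A)$, stationarity gives
\[
\alpha S_A=\chi S_B,\qquad \beta S_B=\chi S_A .
\]
In particular, $\alpha,\beta>0$ and $\alpha\beta=\chi^2$. Replace $C_A$ by $C_A/\sqrt{1-2\beta\lambda}$ and $C_B$ by $C_B/\sqrt{1-2\alpha\lambda}$ for small $\lambda$. By these relations,
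\[
a(\lambda)=\frac a{\sqrt{1-2\beta\lambda}},\quad
b(\lambda)=\frac b{\sqrt{1-2\alpha\lambda}},\quad
c(\lambda)=\frac{c-2\alpha\beta\lambda}{\sqrt{(1-2\alpha\lambda)(1-2\beta\lambda)}} .
\]
Differentiating twice at $\lambda=0$, we find
\begin{equation}\label{second}
\ddot J=\sum_{s,t}\frac{\dot p_{st}^{\,2}}{p_{st}}-\frac{\dot a^2}{1-a^2}-\frac{\dot b^2}{1-b^2}
+\tau\alpha\beta(2c-\alpha-\beta),
\end{equation}
where $\dot a=a\beta$, $\dot b=b\alpha$, and $\dot c=c(\alpha+\beta)-2\alpha\beta$. This expression depends only on the tomogram. Appendix I proves the following.

\begin{lemma}\label{L1}
Let all $p_{st}>0$, $c>ab$, $\alpha,\beta>0$, and $(a,b)\ne(0,0)$. If $ab\le0$ or $a=b$, then $\ddot J>0$.
\end{lemma}

Our optimum therefore has $ab>0$. In each class we construct from it another optimum that Lemma~\ref{L1} forbids.

(i) Here $\Delta C_AC_B\le0$. The change $\theta_B\to\pi-\theta_B$ reverses $b$ and does not decrease the covariance $\delta=c-ab$. By convexity, the tomogram with means $(a,-b)$ and the old covariance $\delta$ is also positive. Positivity for both signs of $b$ ensures the convergence of
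\[
J=\sum_{n\ge2}\frac{(-\delta)^n}{n(n-1)}\,M_n(a)M_n(b),\qquad
M_n(a)=\frac{(1+a)^{1-n}+(-1)^n(1-a)^{1-n}}2 .
\]
The odd terms are negative for $ab>0$ and change sign with $b$, while the even terms do not change. So the new measurement gives a larger $J$, a contradiction.

(ii) Conjugating $B$ by $\sigma_x$ if necessary, let $z_A=z_B$, so that the state is exchange-symmetric. By (i) we may assume $\Delta>0$. Replacing both angles by their supplements if necessary, let $C_A,C_B>0$. With $O_1=\sigma_z-z_A$ and $O_2=\sigma_x$, consider
\[
\mathcal F(N)=\Tr\rho\,\ln\Big(1+\sum_{i,j}N_{ij}\,O_i\otimes O_j\Big)
\]
on the real $2\times2$ matrices $N$ for which the argument is positive definite. This is a two-sided version of the concave functionals of Refs.~\cite{BFT,Jo,Wang}. If $N$ has rank one, the argument is diagonal in a product basis, and the Gibbs inequality bounds $\mathcal F(N)$ by the value of $J$ in that basis. Equality holds when the eigenvalues are $p_{st}/(p_sp_t)$. Hence $\mathcal F=J^\opt$ at
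\[
N=\frac{c-ab}{(1-a^2)(1-b^2)}\,(C_A,S_A)^{\mathsf T}(C_B,S_B).
\]
The symmetries of $\rho$ make $\mathcal F$ invariant under transposition and under reversal of both off-diagonal signs. Since $(N_{12}+N_{21})/2\ge\sqrt{N_{11}N_{22}}$, the convex hull of the four images of $N$ contains a symmetric matrix of rank one with positive entries. By concavity, $\mathcal F\ge J^\opt$ there. So there is an optimum with $\theta_A=\theta_B\in(0,\pi/2)$. It has $a=b\ne0$ and $c>ab$, contrary to Lemma~\ref{L1}.
\end{proof}

\section{Generalized measurements on arbitrary two-qubit states}\label{S4}

We now drop the $X$ form.

\begin{theorem}\label{T3}
A two-qubit state has $D^\gen=D^\opt$ in each of the following cases:

(i) one subsystem is maximally mixed;

(ii) for all product vectors $\psi$,
\[
\tfrac45\langle\psi|\rho_A\otimes\rho_B|\psi\rangle\le\langle\psi|\rho|\psi\rangle
\le\tfrac65\langle\psi|\rho_A\otimes\rho_B|\psi\rangle .
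\]
\end{theorem}

Class (i) consists of the Choi states of all qubit channels, unital or not. Class (ii) contains a neighborhood of every full-rank product state. For (i), we bound a POVM by a mixture of a von Neumann measurement along its principal axis and the isotropic function
\[
\Psi(r)=\tfrac12f(r)+\tfrac14r^2+\tfrac1{48}r^4 .
\]

\begin{lemma}\label{L2}
Let $\bm m$ be a random unit vector with $\E\bm m=0$. Let $1-\epsilon$ be the largest eigenvalue of $\E\,\bm m\bm m^{\mathsf T}$, with unit eigenvector $\bm e$, and put $\lambda=\min(1,7\epsilon/2)$. Then, for all $|\bm w|\le1$,
\[
\E\,\Phi(\bm m\cdot\bm w)\le(1-\lambda)f(\bm e\cdot\bm w)+\lambda\Psi(|\bm w|).
\]
\end{lemma}

Lemma~\ref{L2} is proved in Appendix II, and Theorem~\ref{T3}(ii) in Appendix III.

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Let $\rho_A=1/2$. Let the outcome $y$ on $B$ have probability $p_y$ and leave $A$ with Bloch vector $\bm w_y$. Write $\langle\cdot\rangle$ for the average with weights $p_y$. Then $J=\langle\E\,\Phi(\bm m\cdot\bm w)\rangle$. As $\lambda$ and $\bm e$ do not depend on $y$, it suffices to bound $\langle f(\bm e\cdot\bm w)\rangle$ and $\langle\Psi(|\bm w|)\rangle$ by $J^\opt$. The first is the mutual information when $A$ is measured along $\bm e$, so Eq.~(\ref{keil}) applies.

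For the second, fix $y$ and measure $B$ along $\pm\bm n_y$. Write the two probabilities as $1/(1+s_y)$ and $s_y/(1+s_y)$. Then $p_y(1+s_y)$ is the trace of the $y$th POVM element. These traces sum to $2$, so
\begin{equation}\label{means}
\langle s\rangle=1 .
\end{equation}
The two conditional Bloch vectors of $A$ are $\bm w_y$ and $-\bm w_y/s_y$. Measuring $A$ along $\bm w_y$, and writing $r=|\bm w_y|$ and $s=s_y$, we get
\[
sJ^\opt\ge\frac{sf(r)+s^2f(r/s)}{1+s}
=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}\,\frac{s+s^{2-2j}}{1+s}\ge\Psi(r).
\]
Indeed, the last fraction equals $1$ for $j=1$, equals $1-s^{-1}+s^{-2}\ge3/4$ for $j=2$, and is always at least $1/2$. Averaging over $y$ with Eq.~(\ref{means}) finishes the proof.
\end{proof}

Theorems~\ref{T2} and \ref{T3} together give
\[
D^\gen=\min\left(D^\diag,D^\sym\right)
\]
for every $X$-state with $z_Az_B=0$, and for every state of Theorem~\ref{T2} that satisfies condition (ii) of Theorem~\ref{T3}.

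\section{Thermal states of quantum circuits}\label{S5}

In Ref.~\cite{FKMM}, $X$-states arise by projecting the thermal state of two inductively coupled $LC$-circuits onto the two lowest levels of each circuit. At zero detuning, the Hamiltonian, the cutoff on the number of quanta, and the projection all commute with the exchange of the circuits. Hence $z_A=z_B$, and Theorem~\ref{T2}(ii) applies at every temperature and coupling strength. The change from the diagonalizing to the symmetrizing scheme reported there is therefore direct. There is no temperature interval, however narrow, in which a tilted basis does better.

\section{Conclusion and outlook}\label{S6}

We have shown that generalized local measurements give no advantage for any two-qubit state with a maximally mixed subsystem, for weakly correlated states, and for the $X$-states satisfying (\ref{condZ}) or (\ref{condX}). We have also proved formula (\ref{formula}) whenever $z_Az_B\Delta\le0$ or $|z_A|=|z_B|$.

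Two cases are left. Our proofs of Eq.~(\ref{formula}) do not cover $X$-states with $z_Az_B\Delta>0$ and $|z_A|\ne|z_B|$ outside Theorem~\ref{T1}. For them it would suffice to prove that expression (\ref{second}) is positive at every intermediate stationary point. The equality $D^\gen=D^\opt$ for all two-qubit states also remains open. Any counterexample must lie outside the classes of Theorems~\ref{T1} and \ref{T3}.

\section*{Appendix I. The second variation}

Symbols introduced in an Appendix are local to it. A positive tomogram with $c>ab$ can be written as
\[
p_{st}=\frac{(1+xs)(1+yt)(1+\gamma st)}{4Z},\qquad |x|,|y|<1,\quad 0<\gamma<1 .
\]
Put $q=\gamma^2$, $u=qx^2$, $v=qy^2$, and $w=\gamma xy$. Then
\[
Z=1+w,\quad \hat a\equiv Za=x+\gamma y,\quad \hat b\equiv Zb=y+\gamma x,\quad Zc=\gamma+xy,
\]
and $\tau=\artanh\gamma$, $\partial_aJ=-\artanh(\gamma y)$. Each formula has a mirror image under $A\leftrightarrow B$. In both cases of Lemma~\ref{L1}, $x$ and $y$ are nonzero. Define
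\[
F(v)=\int_0^1\frac{d\lambda}{1-v\lambda^2}=\frac{\artanh\sqrt v}{\sqrt v},\qquad
\epsilon_v=\frac{F[v,q]}{F(q)},\qquad \delta_v=F[0,v].
\]
Chebyshev's integral inequality for the increasing functions $\lambda^2/(1-v\lambda^2)$ and $1/(1-q\lambda^2)$ gives
\begin{equation}\label{cheb}
\epsilon_v\ge\delta_v\ge\tfrac13+\tfrac15v .
\end{equation}
We abbreviate
\[
g=w+v,\quad h=w+u,\quad P=1+\epsilon_vg,\quad Q=1+\epsilon_uh,
\]
\[
G=Qg,\quad H=Ph,\quad M=\epsilon_vG+\epsilon_uH .
\]
Then $\mu\equiv-\partial_aJ/\tau=y-qy(1-y^2)\epsilon_v$ and $\alpha=\gamma(1-y^2)P/Z$. In particular, $P,Q>0$.

With $\mu'$ the mirror image of $\mu$, we have $4\dot p_{st}=\dot a\,s(1+\mu t)+\dot b\,t(1+\mu's)$. Also, $1-a^2=(1-x^2)(1-v)/Z^2$ and
\[
\frac1{p_{st}}=\frac{4Z\,[1-w-(x-\gamma y)s-(y-\gamma x)t-(\gamma-xy)st]}{(1-x^2)(1-y^2)(1-q)} .
\]
The first three terms of Eq.~(\ref{second}) therefore equal $\mathcal H_{aa}\dot a^2+2\mathcal H_{ab}\dot a\dot b+\mathcal H_{bb}\dot b^2$, where
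\begin{align*}
\mathcal H_{aa}&=\frac{qZ(1-y^2)}{(1-q)(1-x^2)}\left[\frac Z{1-v}-2w\epsilon_v+(1-w)v\epsilon_v^2\right],\\
\mathcal H_{ab}&=-\frac{\gamma Z}{1-q}\left[1+v\epsilon_v+u\epsilon_u-qw(1-w)\epsilon_u\epsilon_v\right].
\end{align*}
Define $\mathcal S$ by $\ddot J=q^2(1-x^2)(1-y^2)\,\mathcal S/[(1-q)Z^3]$. With $\bar u=u+qw$ and $\bar v=v+qw$, substitution gives
\begin{align*}
q\mathcal S={}&\frac{Zq\hat a^2Q^2}{1-v}+\frac{Zq\hat b^2P^2}{1-u}-2\gamma\hat a\hat bPQ-2M(\bar uQ+\bar vP)\\
&+q(1-w)M^2+(1-q)PQ\,[gF(v)+hF(u)] .
\end{align*}
We now use $Z=1-v+g$, $F(v)=1+v\delta_v$, $Q-P=\epsilon_uH-\epsilon_vG$, and
\[
q\hat a^2=\bar u+qg=\frac{qg^2}v,\qquad
\bar u=\frac{qwg}v=(1-q)u+qh,\qquad
2\gamma\hat a\hat b=\bar u+\bar v+g+h .
\]
The terms of second order in $x,y$ cancel, and we are left with
\begin{align}
\mathcal S={}&G^2\left[\frac{1+w}{1-v}-\frac wv(3\epsilon_v-1)\right]
+H^2\left[\frac{1+w}{1-u}-\frac wu(3\epsilon_u-1)\right]\nonumber\\
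&+(\epsilon_uH-\epsilon_vG)(G-H)+(1-w)M^2-PQ(\epsilon_vg^2+\epsilon_uh^2)\nonumber\\
&-\frac{1-q}qPQ\left[vg(\epsilon_v-\delta_v)+uh(\epsilon_u-\delta_u)\right].\label{S}
\end{align}

\subsection*{The case $ab\le0$}

Take $a\ge0\ge b$, reversing both labels if necessary. Then $x>0>y$, so $W=-w\in(0,1)$. The numbers $g=\gamma y\hat a$, $h=\gamma x\hat b$, $G$, and $H$ are nonpositive, and $(G,H)\ne(0,0)$. The last line of Eq.~(\ref{S}) is nonnegative by Eq.~(\ref{cheb}). Since $P-Q\le\epsilon_u|H|$ and $\epsilon_v|g|=1-P<1$,
\[
PQ\epsilon_vg^2=\epsilon_vG^2+\epsilon_vgG(P-Q)\le\epsilon_vG^2+\epsilon_uGH .
\]
Insert this bound, its mirror image, and $M^2\ge\epsilon_v^2G^2+\epsilon_u^2H^2$ into Eq.~(\ref{S}). The terms with $GH$ cancel. The coefficient of $G^2$ becomes
\[
\frac{1-W}{1-v}+\frac Wv(3\epsilon_v-1)-2\epsilon_v+(1+W)\epsilon_v^2
\ge1-W+\frac35W-\frac1{1+W}=\frac{W(3-2W)}{5(1+W)}>0 .
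\]
The same bound holds for the coefficient of $H^2$. Hence $\mathcal S>0$.

\subsection*{The case $a=b$}

Here $x=y$, $u=v$, and $w=v/\gamma$. Put $\kappa=1-(1-v)\epsilon_v$ and $N=(\gamma-v)/(1-\gamma)>0$. Equations (\ref{S}) and (\ref{cheb}) give
\[
\frac{\gamma(1-v)^2}{2(1-\gamma)G^2}\,\mathcal S
=2N\kappa^2+4\kappa-3+v+(1-v)^2\delta_v>2N\kappa^2+4\kappa-\frac83 .
\]
It remains to show that $(1+N\kappa)^2\ge1+4N/3$.

The number $\kappa$ is the mean of $(1-\lambda^2)/(1-v\lambda^2)$ on $[0,1]$ with density proportional to $1/(1-q\lambda^2)$. Substitute $\lambda^2=\nu^2/(1-q+q\nu^2)$. The function becomes $(1-\nu^2)/(1+N_0\nu^2)$ with $N_0=(q-v)/(1-q)\le N$, and the density becomes proportional to $(1-q+q\nu^2)^{-1/2}$. Both decrease in $\nu$. Writing $N=\tan^2\vartheta$ and using Chebyshev's inequality again,
\[
1+N\kappa\ge1+N\int_0^1\frac{1-\nu^2}{1+N\nu^2}\,d\nu=\frac\vartheta{\sin\vartheta\cos\vartheta}.
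\]
The series of the arcsine gives $\vartheta^2\ge\sin^2\vartheta+\frac13\sin^4\vartheta$. So the square of the right side is at least $1+4N/3$, which proves Lemma~\ref{L1}.

\section*{Appendix II. The bound for a qubit POVM}

Put $r=|\bm w|$ and $t=\bm e\cdot\bm w$. We may take $t\ge0$ and, by continuity, $r<1$.

\subsection*{The case $\epsilon\ge2/7$}

For $z=\bm m\cdot\bm w$, interpolation at $\pm r$ gives
\[
\Phi(z)=f(r)+\mathrm{const}\cdot z-(r^2-z^2)\,\Phi[-r,z,r].
\]
Since $\Phi''$ is convex, the Hermite--Genocchi formula gives $\Phi[-r,z,r]\ge\frac12\Phi''(z/3)\ge\frac38$. Hence $\E\Phi\le f(r)-\frac38\epsilon r^2\le f(r)-\frac3{28}r^2$. The Taylor coefficients of $f-\Psi$ are nonnegative, so $f-\Psi\le(\frac12\ln2-\frac{13}{48})r^2\le\frac3{28}r^2$. Thus $\E\Phi\le\Psi(r)$.

\subsection*{The case $\epsilon<2/7$}

Let $\bm m_\perp$ be the part of $\bm m$ orthogonal to $\bm e$, and put
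\[
\lambda_\pm=\tfrac12(1\pm\bm e\cdot\bm m),\quad \zeta=\bm m_\perp\cdot\bm w,\quad
k=1+\bm m\cdot\bm w,\quad k_\pm=1\pm t,
\]
\[
\ell_\pm=\ln(k/k_\pm),\quad d_\pm=k-k_\pm-k_\pm\ell_\pm,\quad d=k-1-\ln k,\quad
\varrho=\frac{r^2-t^2}{1-t^2}\in[0,1].
\]
Then $\E\lambda_\pm=1/2$ and $4\E\lambda_+\lambda_-=\epsilon$. Because $\bm e$ is an eigenvector, $\E\lambda_\pm\zeta=0$. It follows that
\[
\E\,\Phi(\bm m\cdot\bm w)-f(t)=\E\sum_\pm\lambda_\pm(\zeta\ell_\pm-d_\pm).
\]
Split $\lambda_\pm d_\pm=\lambda_\pm^2d_\pm+\lambda_+\lambda_-d_\pm$. The quantity $\lambda_\pm\zeta\ell_\pm-\lambda_\pm^2d_\pm$ is at most $\zeta^2\ell_\pm^2/4d_\pm$ if $\zeta\ell_\pm>0$, and is nonpositive otherwise. Moreover, $\zeta^2\le4\lambda_+\lambda_-\varrho\,k_+k_-$ and $d_++d_-=2d+2f(t)$. Therefore
\begin{equation}\label{young}
\E\,\Phi(\bm m\cdot\bm w)-f(t)\le\E\,\lambda_+\lambda_-\left[\varrho\,(\Sigma-2d)-2f(t)\right].
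\end{equation}
Here $\Sigma$ is the sum of $k_\mp G(\ell_\pm)$ over the signs with $\zeta\ell_\pm>0$, and $G(\ell)=\ell^2/(e^\ell-1-\ell)$. We show below that
\begin{equation}\label{key}
\Sigma-2d\le R(t)\equiv14\Psi(t)-12f(t)+7(1-t^2)\Psi'(t)/t .
\end{equation}
The function $\Psi$ is convex in $r^2$, and $14\Psi(t)-12f(t)\ge(\frac72-5\ln2)t^2\ge0$. Hence $\varrho R(t)\le14\Psi(r)-12f(t)$. The right side of Eq.~(\ref{young}) is then at most $\frac72\epsilon\,[\Psi(r)-f(t)]$, which is Lemma~\ref{L2}.

To prove Eq.~(\ref{key}), we use
\[
G(\ell)\le\frac6{2e^{\ell/2}+1}\quad(\ell\ge0),\qquad G(\ell)\le2-\ell\quad(\ell\le0).
\]
The first bound follows by comparing the Taylor series of the reciprocals, since $3\cdot2^n\ge(n+1)(n+2)$. The second is equivalent to $\tanh(|\ell|/2)\le|\ell|/2$. There are four cases.

(i) If $k\ge k_+$, then $\Sigma\le3\sqrt{k_+k_-}+2k_-\le\sqrt{26k_-}$.

(ii) If $k_-<k<k_+$ and $\zeta\le0$, then $\Sigma\le k_-[2+\ln(2/k_-)]\le\sqrt{8k_-}$.

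(iii) If $k_-<k<k_+$ and $\zeta>0$, then $\Sigma\le12\sqrt{k_-}/Y$ with $Y=2\sqrt k+\sqrt{k_-}$. For $k\ge1$ this is at most $6\sqrt{k_-}$. For $k=(1-x)^4<1$, with $0<x<1$,
\[
\Sigma-6\sqrt{k_-}\le12+12\sqrt k-\frac{24\sqrt k}Y-6Y\le12x^2\le2d ,
\]
because the series of the logarithm gives $d\ge8x^2-\frac83x^3+2x^4\ge6x^2$.

(iv) If $k\le k_-$, then $\Sigma-2d\le R_0(t)\equiv6+k_+\ln k_-+k_-\ln k_+$.

It thus suffices to check $R\ge R_0$ and $R\ge6\sqrt{1-t}$. Explicitly,
\begin{align*}
R&=\frac72+\frac7{12}t^2-\frac7{24}t^4-5f(t)+\frac72(1-t^2)\frac{\artanh t}t\\
&=7-\frac{17}4t^2-\frac{47}{40}t^4-\sum_{j\ge3}\left[\frac5{2j(2j-1)}+\frac7{4j^2-1}\right]t^{2j},\\
R_0&=6-\sum_{j\ge1}\left[\frac1j+\frac2{2j-1}\right]t^{2j}.
\end{align*}
The coefficients of $R-R_0$ are positive for $j\ge3$. So $R-R_0\ge1-\frac54t^2-\frac1{120}t^4+\frac{11}{30}t^6$, which decreases on $[0,1]$ to the value $13/120>0$.

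Finally, $R$ is concave, with
\[
R(0)=7,\qquad R(0.9)>2.395,\qquad R(0.99)>0.669,\qquad R(1)>0.325 .
\]
On the intervals $[0,0.9]$, $[0.9,0.99]$, and $[0.99,1]$, take $A=1.8$, $0.475$, and $0.3$, respectively. At both ends of each interval, and hence throughout it, $R(t)\ge A+9(1-t)/A\ge6\sqrt{1-t}$.

\section*{Appendix III. Weakly correlated states}

Let $\rho_A$ have Bloch vector $(0,0,a)$, and set
\[
\bm u=\frac{(m_1,m_2,\sqrt{1-a^2}\,m_3)}{1+am_3},\qquad
\bm g=\Big(0,0,-\frac{2a}{\sqrt{1-a^2}}\Big).
\]
As $\bm m$ runs over the unit sphere, $\bm u$ runs over the sphere $|\bm u|^2=1+\bm g\cdot\bm u$. Call its radius $R$. In this Appendix, $\E$ averages over the outcome probabilities on $A$, so that $\E\bm u=0$ and $\E|\bm u|^2=1$. Von Neumann measurements correspond to chords through the origin.

The ratio of a joint probability to the product of its marginals is $1+z$, where $z=\bm u_x\cdot\bm w_y$ for suitable vectors $\bm w_y$. Hence $J=\langle\E\Phi(z)\rangle$. The hypothesis gives $|z|\le1/5$ on the whole sphere, and so $R|\bm w|\le1/5$. Since $[\Phi(z)-z]/z^2$ decreases, on this range
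\[
0.469\,z^2\le\Phi(z)-z\le0.538\,z^2 .
\]
Measuring $B$ along $\pm\bm n_y$ and $A$ along the chord parallel to $\bm w_y$ gives $J^\opt\ge0.469\,|\bm w_y|^2/s_y$. By Eq.~(\ref{means}), $J^\opt\ge0.469\,W$ with $W=\langle|\bm w|^2\rangle$.

Let $\bm e$ be a unit eigenvector of $\E\,\bm u\bm u^{\mathsf T}$ for its largest eigenvalue, and put $t=\bm e\cdot\bm w$. This matrix has unit trace, so $J\le0.538\max(\langle t^2\rangle,W/2)$. If $\langle t^2\rangle\le0.87\,W$, then $J\le J^\opt$.

Suppose instead that $\langle t^2\rangle>0.87\,W$. We compare the POVM with the chord along $\bm e$, whose ends $\bm u_\pm$ have values $z_\pm$. Label components along and across $\bm e$ by $1$ and $\perp$, and put
\[
\zeta=\bm u_\perp\cdot\bm w,\qquad n=u_1^2-g_1u_1-1=\bm u_\perp\cdot(\bm g_\perp-\bm u_\perp),
\]
\[
Q=(z-z_+)(z-z_-)=t^2n+t(2u_1-g_1)\zeta+\zeta^2 .
\]
Hermite interpolation at $z_\pm$ gives $\Phi(z)=\Lambda(z)+Q(h_0+h_1z)+Q^2h_2(z)$. Here $\Lambda$ is affine, and $\Lambda(0)$ is the value of $\E\Phi$ for the chord. As $0$ lies between $z_\pm$, the derivatives of $\Phi$ on $|z|\le1/5$ give
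\[
\tfrac5{12}\le h_0\le\tfrac58,\qquad |h_1|\le0.261,\qquad h_2\le0.163 .
\]
Using $\E\bm u_\perp=\E u_1\bm u_\perp=0$, we obtain
\[
\E\Phi(z)-\Lambda(0)=\E\left[(\zeta^2-t^2|\bm u_\perp|^2)(h_0+h_1tu_1)+h_1\zeta(2t^2n+Q)+h_2Q^2\right].
\]
We have $|u_1|\le2R$ and $|n|\le2R|\bm u_\perp|$. The triangle $\bm u,\bm u_+,\bm u_-$ has height $|\bm u_\perp|$ and circumradius at most $R$, so
\[
|Q|\le|\bm w|^2\,|\bm u-\bm u_+|\,|\bm u-\bm u_-|\le2R|\bm w|^2|\bm u_\perp| .
\]
With $2R|\bm w|\le0.4$, these bounds yield
\[
\E\Phi(z)-\Lambda(0)\le\E|\bm u_\perp|^2
\left(0.73|\bm w_\perp|^2-0.31t^2+0.32|\bm w||\bm w_\perp|+0.03|\bm w|^2\right).
\]
By the Cauchy--Schwarz inequality, the average of the bracket over $y$ is at most
\[
\left(0.73\cdot0.13-0.31\cdot0.87+0.32\sqrt{0.13}+0.03\right)W<0 .
\]
Hence $J\le\langle\Lambda(0)\rangle\le J^\opt$ by Eq.~(\ref{keil}). This proves Theorem~\ref{T3}(ii).

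\begin{thebibliography}{99}
\bibitem{Wu} S. Wu, U.\,V. Poulsen, and K. M{\o}lmer, Phys. Rev. A {\bf 80}, 032319 (2009); arXiv:0905.2123.
\bibitem{Girolami} D. Girolami, M. Paternostro, and G. Adesso, \emph{Faithful nonclassicality indicators and extremal quantum correlations in two-qubit states}, arXiv:1008.4136.
\bibitem{FKMM} A.\,K. Fedorov, E.\,O. Kiktenko, O.\,V. Man'ko, and V.\,I. Man'ko, \emph{Tomographic discord for a system of two coupled nanoelectric circuits}, arXiv:1409.5265.
\bibitem{Albrecht} H.\,L. Albrecht and D.\,M. Bellorin, \emph{Quantum correlations in mutually unbiased bases and non-Markovian dephasing}, arXiv:2603.13648.
\bibitem{Chen} Q. Chen, C. Zhang, S. Yu, X.\,X. Yi, and C.\,H. Oh, \emph{Quantum discord of two-qubit $X$-states}, arXiv:1102.0181.
\bibitem{Huang} Y. Huang, \emph{Quantum discord for two-qubit $X$ states: Analytical formula with very small worst-case error}, arXiv:1306.0228.
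\bibitem{Keil} A. Keil, \emph{Proof of the orthogonal measurement conjecture for qubit states}, arXiv:0809.0232.
\bibitem{Jo} S. Jo, \emph{Shor's conjecture is true: Projective measurements suffice for binary accessible information}, arXiv:2609.19003; see also M. Dall'Arno, arXiv:2609.20600.
\bibitem{Wang} J. Wang, Q. Wang, P. Hou, and K. Chen, \emph{Information-optimal quantum measurements: Posterior algebra and the limits of orthogonal readout}, arXiv:2609.27992.
\bibitem{BFT} M. Berta, O. Fawzi, and M. Tomamichel, \emph{On variational expressions for quantum relative entropies}, Lett. Math. Phys. {\bf 107}, 2239 (2017).
\bibitem{Rippchen} T. Rippchen, S. Sreekumar, and M. Berta, \emph{Locally-measured R\'enyi divergences}, arXiv:2405.05037.
\end{thebibliography}

\end{document}
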